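\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title[Pouring tea on a digraph]{Pouring tea on a digraph: the inhomogeneous embedding problem is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each vertex of an $n$-vertex digraph holds its own kind of tea, and tea flows along the arcs at rates that vary in time. The possible outcomes are the transition matrices of time-inhomogeneous Markov chains on the digraph. The embedding problem, which in this form goes back to Goodman (1970), asks how to recognize them. We prove that every such matrix~$P$ can be produced by at most $C_n(1+\log(1/\det P))$ moves, each of which pours tea along a single arc. For the complete digraph, a bound of this kind was known only for $n\le 3$.

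It follows that the embedding problem is decidable for every digraph, and that the embeddable matrices of determinant at least $\delta>0$ form a compact semialgebraic set.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a loopless digraph on $[n]\coloneqq\{1,\dots,n\}$. Place a cup at each vertex, and fill the cups with one unit each of $n$ different kinds of tea. A \emph{pouring move} selects an arc~$ij$ and transfers a fraction $p\in[0,1)$ of the mixture in cup~$i$ to cup~$j$. One may also let tea flow along all arcs simultaneously, at rates that change with time. We ask how many pouring moves it takes to reproduce the effect of such a flow.

The contents of the cups are recorded by a stochastic matrix, whose $(k,j)$ entry is the amount of the $k$th kind of tea in cup~$j$. Let $E_{ij}$ denote the matrix units. A pouring move multiplies the current matrix on the right by the \emph{Poisson matrix}
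\[
 \Pi_{ij}(p)\coloneqq \Id+p(E_{ij}-E_{ii}),\qquad ij\in E(G),\quad 0\le p<1 .
\]
A matrix $P$ is \emph{$G$-embeddable} if there are integrable functions $q_{ij}\colon[0,1]\to\R_{\ge0}$ such that $P=P(1)$, where
\[
 P(0)=\Id,\qquad P'(t)=P(t)\sum_{ij\in E(G)}q_{ij}(t)(E_{ij}-E_{ii}).
\]
Every $G$-embeddable matrix has determinant in $(0,1]$, and every finite product of Poisson matrices is $G$-embeddable. Our main result is a quantitative converse.

\begin{theorem}\label{thm:main}
For every $n$ there is a constant $C_n$ with the following property. If $G$ is a digraph on $[n]$ and $P$ is $G$-embeddable, then $P$ is a product of at most
\[
 C_n\Bigl(1+\log\frac1{\det P}\Bigr)
\]
Poisson matrices on arcs of~$G$.
\end{theorem}

Goodman~\cite{Goodman} showed that, for complete $G$, the $G$-embeddable matrices are exactly those that occur in a continuous, not necessarily time-homogeneous, Markov chain with $n$ states. The \emph{embedding problem} for these chains asks for a criterion that tells whether a given matrix is of this kind. The existence of a finite factorization does not by itself provide one, since a search for it would never end on a matrix that is not embeddable. A bound on the number of factors does.

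\begin{corollary}\label{cor:main}
For every digraph $G$ and every $\delta>0$, the $G$-embeddable matrices of determinant at least $\delta$ form a compact semialgebraic set. Moreover, there is an algorithm which, given $G$ and a rational matrix~$P$, decides whether $P$ is $G$-embeddable.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the set in question is a finite union of polynomial images of sets of the form $\{p\in[0,1]^N : \prod_k(1-p_k)\ge\delta\}$. It is therefore compact, and it is semialgebraic by the Tarski--Seidenberg theorem.

For the algorithm, we may assume that $\delta\coloneqq\det P>0$. The first-order theory of the real field is decidable~\cite{Tarski}. So for $N=1,2,\dots$ we can test whether every product of $N+1$ Poisson matrices that has determinant at least~$\delta$ is also a product of at most~$N$. By Theorem~\ref{thm:main}, some $N$ passes the test. Every longer product of determinant at least~$\delta$ can then be shortened, because the product of its first $N+1$ factors has determinant at least~$\delta$. It remains to test whether $P$ is a product of at most $N$ Poisson matrices.
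\end{proof}

The embedding problem was first studied for time-homogeneous chains; see Kingman~\cite{Kingman}. In the inhomogeneous case, a factorization into Poisson matrices is called a \emph{bang-bang representation}. For complete $G$, Johansen~\cite{Johansen} proved that every interior point of the set of embeddable matrices has one. Johansen and Ramsey~\cite{JR} proved that six factors suffice when $n=3$ and $\det P\ge\frac12$. This gives Theorem~\ref{thm:main} for the complete digraph on three vertices, and they used it to derive a criterion for embeddability in that range. Frydman~\cite{Frydman} found a $3\times3$ matrix that needs seven factors, and Robert~\cite{Robert} recently proved that seven always suffice for $n=3$. When $G$ is a path with arcs in both directions, the problem is solved by total positivity~\cite{FS}. Baake and Sumner~\cite{BS} survey the subject and explain the interest of the case $n=4$ in phylogenetics. For complete digraphs with $n\ge4$, we know of no earlier bound on the number of factors, even near the identity, and of no earlier decision procedure.

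Our motivation is the theorem of Gollin et al.~\cite[Section~4]{Tea} that finitely many \emph{sharing moves}, which equalize the tea on a connected set, reach everything that can be reached in the limit. They write moves as matrices, group the recurring moves into connected components, and replace a long sequence by a few moves on each component. They finish by taking an extremal object and examining a single first move. Our proof has a similar outline, and, as in their duality theorem~\cite[Section~5]{Tea}, we carry a linear functional along the sequence of moves. The division of a long sequence into connected and disconnected stretches also appears in the uniform bound for sharing moves of Tao and Yang~\cite{TY}.

For sharing moves, many connected stretches drive the product towards a projection. Here the product stays close to the identity, so a different mechanism is needed. We show that many connected stretches make the product an \emph{interior point} of the set of products of the same length. The main difficulty is that the amounts poured may be of entirely different orders of magnitude.

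Section~\ref{sec:words} sets up the notation, and Section~\ref{sec:rescale} contains the linear algebra that deals with the different magnitudes. We prove the statement on interior points in Section~\ref{sec:duality} and Theorem~\ref{thm:main} in Section~\ref{sec:reachable}. Section~\ref{sec:conclusion} discusses what remains open.

\section{Words}\label{sec:words}

It is convenient to drop the requirement that rows sum to one. A \emph{letter} consists of an arc $ij$ of $G$ and a \emph{weight} $w\ge0$, and its matrix is $\Id+wE_{ij}$. A \emph{word} is a finite sequence of letters. Its \emph{value} is the product of their matrices, and its \emph{weight} is the sum of their weights. A \emph{subword} consists of consecutive letters. A word is \emph{connected} if the arcs of its letters of positive weight form a strongly connected digraph on~$[n]$.

Let $\cR_\ell$ be the set of matrices $W\Delta$, where $W$ is the value of a word with at most $\ell$ letters and $\Delta$ is a positive diagonal matrix, and let $\cR\coloneqq\bigcup_\ell\cR_\ell$. Moving a positive diagonal matrix past a letter only rescales the weight of the letter, so $\cR_k\cR_\ell\subseteq\cR_{k+\ell}$.

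\begin{lemma}\label{lem:stochastic}
A stochastic matrix belongs to $\cR_\ell$ if and only if it is a product of at most $\ell$ Poisson matrices.
\end{lemma}

\begin{proof}
One direction follows from $\Pi_{ij}(p)=(\Id+pE_{ij})(\Id-pE_{ii})$. Conversely, let $P=W_1\cdots W_\ell\Delta$ be stochastic, where each $W_k$ is the matrix of a letter. Let $\Delta_k$ be the diagonal matrix of the row sums of $W_{k+1}\cdots W_\ell\Delta$. Then $\Delta_0=\Id$ and $\Delta_\ell=\Delta$, so $P$ is the product of the matrices $\Delta_{k-1}^{-1}W_k\Delta_k$. Each of these is stochastic and has the zero pattern of~$W_k$, so it is a Poisson matrix.
\end{proof}

\begin{lemma}\label{lem:small}
For every $\eta>0$ there is a neighbourhood $\mathcal U$ of $\Id$, depending only on $n$ and~$\eta$, with the following property. If $W\Delta\in\mathcal U$, with $W$ and $\Delta$ as above, then the word has weight at most~$\eta$ and the diagonal entries of $\Delta$ lie in $[\frac12,2]$.
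\end{lemma}

\begin{proof}
Let $M\coloneqq W\Delta$. Since $W_{jj}\ge1$ and $\det W=1$, we have $\Delta_{jj}\le M_{jj}$ and $\prod_j\Delta_{jj}=\det M$. Hence $\Delta$, and with it $W$, tends to $\Id$ as $M$ does. The weight of the word is at most the sum of the off-diagonal entries of~$W$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $[n]=V_1\sqcup V_2$, and consider a word with no letter from $V_2$ to~$V_1$. Without changing its value, we can reweight its letters from $V_1$ to $V_2$ so that at most $n^2$ of them have positive weight.
\end{lemma}

\begin{proof}
Expand the product. Every nonzero term corresponds to a walk, so it involves at most one letter from $V_1$ to~$V_2$. Thus the value has the form $W_0+\sum_xw_xW_x$, where $x$ ranges over these letters and the matrices $W_0,W_x$ do not depend on their weights~$w_x$. Apply Carath\'eodory's theorem for cones in~$\R^{n\times n}$.
\end{proof}

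\section{Rescaling triangular matrices}\label{sec:rescale}

Take a matrix of small rank and replace the entries on one side of the diagonal by zeros. The result usually has large rank, but its singular values may decay arbitrarily fast. We show that a monotone rescaling and a correction of bounded rank make many singular values comparable to the largest entry.

\begin{proposition}\label{prop:rescale}
For all positive integers $n$ and $m$, there are $K$ and $\gamma>0$ such that the following holds. Let $A$ and $B$ be disjoint finite sets of integers, let $f\colon A\to\R^n$ and $g\colon B\to\R^n$, and let
\[
 T(x,y)\coloneqq \one_{x<y}\,\langle f(x),g(y)\rangle\qquad(x\in A,\ y\in B).
\]
Suppose that there are $x_1<y_1<x_2<\dots<x_K<y_K$ with $T(x_i,y_i)\ne0$ for all~$i$. Then there are an interval $J$ of integers, a monotone function $\rho\colon J\to\R_{>0}$, and a matrix $S$ indexed by $(A\cap J)\times(B\cap J)$ such that
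\begin{enumerate}[label=(\roman*)]
\item on this index set, $T-S$ has rank at most $2n^3$;
\item the entries $\widehat S(x,y)\coloneqq S(x,y)/(\rho(x)\rho(y))$ have absolute value at most $2n^2$;
\item $\widehat S$ has an $m\times m$ submatrix whose singular values are all at least~$\gamma$.
\end{enumerate}
\end{proposition}

Put a \emph{cut} at $y_i+\frac12$ for each~$i$. A \emph{block} is the set of integers between two cuts, not necessarily consecutive ones. Every block contains one of the pairs $x_i,y_i$. We write $I\prec I'$ if the right cut of $I$ is strictly smaller than the left cut of~$I'$, and we call $I_1\prec\dots\prec I_h$ a \emph{chain}.

To \emph{thin} is to discard some cuts. Consider boundedly many statements, each about a bounded number of cuts, where the bounds depend only on $n$ and~$m$. By Ramsey's theorem, we can thin so that each statement is \emph{homogeneous}, that is, true for all increasing tuples of remaining cuts or false for all of them. We will thin a bounded number of times. By taking $K$ large, we may therefore assume that as many cuts remain as we need.

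The next lemma is a version for blocks of results of Bukh and Matou\v{s}ek~\cite{BM} on sequences of numbers and of P\'or~\cite{Por} on sequences of vectors.

\begin{lemma}\label{lem:basis}
Suppose that a nonzero vector $u(I)\in\R^{r}$ is assigned to every block~$I$, where $r\le2n^2$. After thinning, there are $d\le r$ vectors $u_1,\dots,u_d$ and positive numbers $\sigma_p(I)$ such that $u(I)=\sum_{p}\sigma_p(I)u_p$ for every block~$I$, and
\begin{equation}\label{eq:growth}
 \frac{\sigma_{p+1}(I')}{\sigma_p(I')}\ge2\,\frac{\sigma_{p+1}(I)}{\sigma_p(I)}\qquad\text{whenever } I\prec I' \text{ and } p<d.
\end{equation}
\end{lemma}

\begin{proof}
Thin so that, for some $d\ge1$, the vectors of every chain of length $d$ are linearly independent and those of every chain of length $d+1$ are dependent. The first $2d$ cuts form a chain. After we discard them, all vectors lie in the span of the vectors of that chain, which we identify with~$\R^d$. Write $\det(I_1,\dots,I_d)$ for $\det(u(I_1),\dots,u(I_d))$. After thinning and choosing the orientation, this is positive for every chain.

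Let $p<d$. Given a chain $Z_1\prec\dots\prec Z_{p-1}\prec I_1\prec\dots\prec I_4\prec Z_{p+2}\prec\dots\prec Z_d$, let $[I,I']\coloneqq\det(Z_1,\dots,Z_{p-1},I,I',Z_{p+2},\dots,Z_d)$. Thin so that the statement
\begin{equation}\label{eq:cross}
 [I_1,I_3]\,[I_2,I_4]\ge2\,[I_1,I_2]\,[I_3,I_4]
\end{equation}
is homogeneous. We claim that it is always true. Take a chain with five middle blocks $I_1,\dots,I_5$, and project their vectors to the plane obtained by factoring out the vectors~$u(Z_i)$. The linear functional $[I_1,\cdot]+[\cdot,I_5]$ is positive on all five projections. After a positive rescaling, which does not affect~\eqref{eq:cross}, they lie on a line, so $[I_i,I_j]=t_j-t_i$ for some $t_1<\dots<t_5$. If $t_3-t_2\ge t_4-t_3$, then~\eqref{eq:cross} holds for $I_1,\dots,I_4$. Otherwise it holds for $I_2,\dots,I_5$. This proves the claim.

Let $L_1\prec\dots\prec L_d$ and $R_1\prec\dots\prec R_d$ be formed by the first and the last $2d$ cuts, and let
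\[
 \sigma_p(I)\coloneqq\det(L_1,\dots,L_{p-1},I,R_{p+1},\dots,R_d).
\]
These are linear functionals of $u(I)$. They are independent, because $\sigma_p(L_p)\neq0$ and $\sigma_p(L_i)=0$ for $i<p$. Let $u_1,\dots,u_d$ be the dual basis, and discard the $4d$ cuts just used. Then every $\sigma_p(I)$ is positive, and~\eqref{eq:growth} is~\eqref{eq:cross} for the middle blocks $L_p,I,I',R_{p+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rescale}]
Choose $\varepsilon\in(0,\frac12)$ with the following property. If the entries of an $m\times m$ matrix have absolute value at most $2n^2$ everywhere, at least $\frac12$ on the diagonal, and at most $2n^2\varepsilon$ below it, then its determinant has absolute value at least $2^{-m-1}$. The singular values of such a matrix are at least $\gamma\coloneqq2^{-m-1}(2n^2m)^{1-m}$.

\smallskip\noindent\textbf{The correction.}
Thin so that the dimensions $n_1$ and $n_2$ of the spans of $f(A\cap I)$ and $g(B\cap I)$ do not depend on the block~$I$. In each block, choose $x^I_1,\dots,x^I_{n_1}\in A\cap I$ whose images under $f$ span a parallelepiped of maximum volume. By Cramer's rule, $f(x)=\sum_i\varphi^I_i(x)f(x^I_i)$ with $|\varphi^I_i(x)|\le1$ for all $x\in A\cap I$. Define $y^I_j$ and $\psi^I_j(y)$ in the same way for~$g$.

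Apply Lemma~\ref{lem:basis} to the vector $u(I)$ that lists the coordinates of all $f(x_i^I)$ and $g(y_j^I)$. The matrix of the inner products $\langle f(x^I_i),g(y^{I'}_j)\rangle$ is bilinear in $u(I)$ and~$u(I')$. Hence there are $n_1\times n_2$ matrices $C_{pq}$, not all zero, such that
\[
 \langle f(x),g(y)\rangle=\sum_{p,q}\sigma_p(I)\sigma_q(I')\,\varphi^I(x)^{\top}C_{pq}\,\psi^{I'}(y)
\]
for all blocks $I,I'$ and all $x\in A\cap I$, $y\in B\cap I'$. Let $S_{I,I'}(x,y)$ be $T(x,y)$ minus the terms of this sum with $p<q$. If $I$ lies before $I'$, then $S_{I,I'}$ is the sum of the terms with $p\ge q$. If $I$ lies after $I'$, then it is minus the sum of the terms with $p<q$. In both cases, the earlier block carries the larger of the two indices. Let $\kappa(I,I')$ be the largest absolute value of an entry of $S_{I,I'}$ or~$S_{I',I}$.

For $p\ge q$, let $c_{pq}$ be the largest absolute value of an entry of $C_{pq}$ or $C_{qp}$, and consider the numbers $c_{pq}\sigma_p(I)\sigma_q(I')$ for $I\prec I'$. Thin so that all statements saying that one of these is at most $\varepsilon/d^2$ times another are homogeneous. By~\eqref{eq:growth}, the ratio of two nonzero ones changes geometrically as $I$ or $I'$ runs along a chain, so it cannot stay between $\varepsilon/d^2$ and $d^2/\varepsilon$. Hence one of them, say
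\[
 \tau(I,I')\coloneqq c_{p_0q_0}\sigma_{p_0}(I)\sigma_{q_0}(I'),
\]
is always at least $1/\varepsilon$ times the sum of the others. It follows that for $I\prec I'$,
\begin{equation}\label{eq:dominant}
 \tfrac12\tau(I,I')\le\kappa(I,I')\le2n^2\tau(I,I'),
\end{equation}
where the lower bound comes from an entry indexed by the chosen representatives. It also follows that
\begin{equation}\label{eq:neutral}
 |S_{I',I}(x,y)|\le n^2\varepsilon\,\tau(I,I')\qquad\text{if }p_0=q_0 .
\end{equation}

\smallskip\noindent\textbf{The rescaling.}
Let $I_a$ denote the blocks between consecutive cuts, in order. Set
\[
 \mu_a\coloneqq\sqrt{c_{p_0q_0}\sigma_{p_0}(I_a)\sigma_{q_0}(I_a)},\qquad
 \theta_a\coloneqq\sqrt{\sigma_{p_0}(I_a)/\sigma_{q_0}(I_a)},
\]
and, for $a\le b$,
\[
 \tau_{ab}\coloneqq\begin{cases}\kappa(I_a,I_b)&\text{if }b\le a+1,\\
 \tau(I_a,I_b)=\mu_a\mu_b\,\theta_a/\theta_b&\text{if }b\ge a+2.\end{cases}
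\]
Call a pair $(b,c)$ \emph{short} if $0\le c-b\le3$, and let $\lambda_a>0$ be the maximum of $\sqrt{\tau_{bc}}$ over the short pairs with $b\le a\le c$.

Each of $\lambda_a$, $\mu_a$, $\theta_a$ and $\tau_{a,a+j}$ with $j\le3$ is a function of boundedly many consecutive cuts, and this function makes sense for any increasing tuple of cuts. So after a last thinning we may assume that $\lambda$, $\mu$ and $\theta$ are monotone. We may also assume that the comparisons of $\mu_a$ with $\lambda_a$ and $\lambda_{a\pm3}$, and of $\tau_{a,a+j}$ with $\mu_a\mu_{a+j}$ for $0\le j\le3$, have outcomes independent of~$a$. By~\eqref{eq:growth}, $\theta$ is constant if $p_0=q_0$, and otherwise it is nondecreasing with $\theta_{a+2}\ge\sqrt2\,\theta_a$.

Set aside six blocks at each end, and number the others $1,\dots,L$. A positive sequence $(\rho_a)_{a\in[L]}$ is \emph{feasible} if $\tau_{bc}\le\rho_b\rho_c$ for all short pairs in~$[L]$. A short pair is \emph{tight} if equality holds.

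\begin{claim*}
There is a monotone feasible sequence $\rho$ such that either $\rho\le\mu$ throughout or $\rho\ge\mu$ throughout, and such that every interval $[a-8,a+8]\subseteq[1,L]$ contains a tight pair.
\end{claim*}

\begin{proof}[Proof of the claim]
We use only the homogeneity just arranged, so by symmetry we may assume that $\lambda$ is nondecreasing. Call a sequence $\rho$ \emph{low} if for each $a\in[4,L-3]$ there is a short pair with $b\le a\le c$ and $\tau_{bc}\ge\rho_b\rho_c$. The sequence $\rho^+_a\coloneqq\lambda_a$ is feasible, and the sequence $\rho^-_a\coloneqq\lambda_{a-3}$ is low. By homogeneity, $\mu$ is feasible or low, and one of $\mu\le\rho^-$, $\mu\ge\rho^+$ and $\rho^-<\mu<\rho^+$ holds throughout. In the last case $\mu_a<\lambda_a<\mu_{a+3}$, so $\mu$ is nondecreasing. We then replace $\rho^+$ by $\mu$ if $\mu$ is feasible, and replace $\rho^-$ by $\mu$ otherwise.

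In every case we now have nondecreasing sequences $\rho^-\le\rho^+$ on the same side of~$\mu$, with $\rho^-$ low, $\rho^+$ feasible, and $\rho^+_{a-3}\le\rho^-_a$. Among the nondecreasing feasible sequences between them, let $\rho$ have minimum sum.

Given $a$, take the pair $(b,c)$ provided by the lowness of~$\rho^-$. If $\rho$ agrees with $\rho^-$ at $b$ and~$c$, then this pair is tight. Otherwise $\rho_e>\rho^-_e$ for some $e\in\{b,c\}$. Let $e'$ be the first index with $\rho_{e'}=\rho_e$. Then $e'>e-3$, because $\rho_{e-3}\le\rho^+_{e-3}\le\rho^-_e$. A slight decrease of $\rho_{e'}$ keeps $\rho$ nondecreasing and above~$\rho^-$, so it must destroy feasibility. Thus $e'$ belongs to a tight pair, and this pair lies in $[a-8,a+8]$.
\end{proof}

Take $\rho$ as in the claim, and let $\nu_a\coloneqq\mu_a/\rho_a$. For $b\ge a+4$ we have
\begin{equation}\label{eq:far}
 \frac{\tau_{ab}}{\rho_a\rho_b}=\nu_a\nu_b\frac{\theta_a}{\theta_b}\le\frac{\theta_{a+2}}{\theta_{b-2}}\le1 .
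\end{equation}
This is immediate if $\nu\le1$. If $\nu\ge1$, then feasibility for $(a,a+2)$ and $(b-2,b)$ gives $\nu_a\theta_a\le\theta_{a+2}$ and $\nu_b/\theta_b\le1/\theta_{b-2}$.

Let $J\coloneqq I_1\cup\dots\cup I_L$. Give every integer in $I_a$ the value $\rho_a$, and let $S$ consist of the submatrices $S_{I_a,I_b}$. Every column of $T-S$ is a linear combination of the $dn_1\le2n^3$ functions that map $x\in I_a$ to $\sigma_p(I_a)\varphi_i^{I_a}(x)$. This proves~(i). Feasibility, \eqref{eq:dominant} and~\eqref{eq:far} give~(ii).

Every tight pair yields an entry of $\widehat S$ of absolute value at least~$\frac12$. Moreover, there is $h=h(\varepsilon)$ such that $|\widehat S(x,y)|\le2n^2\varepsilon$ whenever $x$ lies at least $h$ blocks after~$y$. This follows from \eqref{eq:neutral} and~\eqref{eq:far} if $p_0=q_0$, and from \eqref{eq:dominant}, \eqref{eq:far} and the geometric growth of~$\theta$ otherwise. Taking $m$ tight pairs far apart, we obtain a submatrix of the kind described at the start of the proof. This proves~(iii).
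\end{proof}

\section{Duality}\label{sec:duality}

The goal of this section is the following statement.

\begin{proposition}\label{prop:open}
For every $n\ge2$ there are $K$ and $\eta>0$ with the following property. Suppose that a word has $\ell$ letters, all of positive weight, has weight at most~$\eta$, and contains $K$ disjoint connected subwords. Then its value is an interior point of $\cR_\ell$ in~$\R^{n\times n}$.
\end{proposition}

Fix a word with $\ell$ letters, all of positive weight, whose value is not an interior point of~$\cR_\ell$. Both before and after each letter, insert $n$ \emph{idle letters} of weight zero, with arcs $11,\dots,nn$. A \emph{segment} consists of the letters of a subword together with their idle letters.

Number all letters $1,\dots,L$, and let letter $x$ have arc $i_xj_x$ and weight~$w_x$. Let $M_t$ be the value of the first $t$ letters. Write $a_v(t)$ for column $v$ of~$M_t$ and $b_v(t)$ for row $v$ of~$M_t^{-1}$, and set
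\[
 \alpha_x\coloneqq a_{i_x}(x),\qquad \beta_x\coloneqq b_{j_x}(x),\qquad X_x\coloneqq\alpha_x\beta_x=M_xE_{i_xj_x}M_x^{-1}.
\]
Let $A_v$ and $B_v$ be the sets of non-idle letters with $j_x=v$ and with $i_x=v$, respectively. For $s\le t$ we have
\begin{equation}\label{eq:update}
 a_v(t)=a_v(s)+\sum_{x\in A_v,\ s<x\le t}w_x\alpha_x,\qquad
 b_v(t)=b_v(s)-\sum_{y\in B_v,\ s<y\le t}w_y\beta_y .
\end{equation}

We begin by producing the dual object. The lemma is a standard second-order condition of control theory (see \cite[Chapter~20]{AS} and~\cite{Arutyunov}), and we include its short proof. The index of such a quadratic form was used to bound numbers of switchings by Agrachev and Gamkrelidze~\cite{AG}.

\begin{lemma}\label{lem:dual}
There is a nonzero $n\times n$ matrix $D$ such that $\beta_xD\alpha_x=0$ for every letter~$x$, and such that the symmetric matrix $H$ with zero diagonal and
\[
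 H(x,y)\coloneqq\tr(DX_xX_y)=(\beta_x\alpha_y)(\beta_yD\alpha_x)\qquad(x<y)
\]
has at most $n^2$ negative eigenvalues.
\end{lemma}

\begin{proof}
For $z\in\R^L$ let $F(z)\coloneqq(\Id+z_1X_1)\cdots(\Id+z_LX_L)$. Then
\[
 F(z)M_L=\prod_{x=1}^L\bigl(\Id+(w_x+z_x)E_{i_xj_x}\bigr).
\]
Idle letters contribute diagonal factors, so $F(z)M_L\in\cR_\ell$ for all $z$ in a small closed ball $Z$ around~$0$. Hence there are matrices $Y_k\notin F(Z)$ that tend to~$\Id$.

Let $z^k$ minimize $\|F(z)-Y_k\|+\|z\|^4$ over~$Z$, where both norms are Euclidean. Then $z^k\to0$, and the function being minimized is smooth near~$z^k$. We may assume that $\Lambda_k\coloneqq(F(z^k)-Y_k)/\|F(z^k)-Y_k\|$ converges to some~$\Lambda$. The first-order conditions at $z^k$ give $\langle\Lambda,X_x\rangle=0$ in the limit. The second-order conditions give
\[
 \langle\Lambda_k,d^2F(z^k)(\zeta,\zeta)\rangle\ge-12\|z^k\|^2\|\zeta\|^2\qquad\text{for all }\zeta\in\ker dF(z^k).
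\]
These kernels have codimension at most~$n^2$. So $\langle\Lambda,d^2F(0)\rangle$ cannot be negative definite on a subspace of dimension $n^2+1$. Take $D\coloneqq\Lambda^\top$.
\end{proof}

For each vertex $v$, define
\[
 T_v(x,y)\coloneqq\one_{x<y}\,\beta_yD\alpha_x\qquad(x\in A_v,\ y\in B_v).
\]
For all $x\in A_v$, $y\in B_v$ and $s,t\in[L]$, we have
\begin{align}
 \one_{s<y}\,\beta_yDa_v(s)&=-\sum_{x'>s}w_{x'}T_v(x',y),\label{eq:a}\\
 \one_{x<t}\,b_v(t)D\alpha_x&=-\sum_{y'\le t}w_{y'}T_v(x,y'),\label{eq:b}\\
 \one_{s<t}\,b_v(t)Da_v(s)&=\sum_{x'>s}\ \sum_{y'\le t}w_{x'}w_{y'}T_v(x',y'),\label{eq:c}
\end{align}
where $x'$ ranges over $A_v$ and $y'$ over~$B_v$. Indeed, $\beta_yDa_v(y)=0$ and $b_v(x)D\alpha_x=0$ by Lemma~\ref{lem:dual}, so \eqref{eq:update} gives \eqref{eq:a} and~\eqref{eq:b}. Applied to idle letters, the lemma gives $b_v(s)Da_v(s)=0$. Then~\eqref{eq:c} follows from \eqref{eq:update} and~\eqref{eq:a}.

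We now show that the matrices $T_v$ can neither be nonzero too often nor vanish for too long.

\begin{lemma}\label{lem:nonzero}
There are $K_1$ and $\eta>0$, depending only on~$n$, such that the following holds if the word has weight at most~$\eta$. For no vertex $v$ are there $x_1<y_1<\dots<x_{K_1}<y_{K_1}$ with $T_v(x_i,y_i)\ne0$ for all~$i$.
\end{lemma}

\begin{proof}
Let $K_1$ and $\gamma$ be given by Proposition~\ref{prop:rescale} for $m\coloneqq7n^4$, and let $\eta\le1$. Suppose that such pairs exist, and let $J$, $\rho$ and $S$ be provided by that proposition. Write $A\coloneqq A_v\cap J$ and $B\coloneqq B_v\cap J$, and let $T$ be the restriction of $T_v$ to $A\times B$. For $x,y\in A\cup B$, define $p_x\in\R^A$ and $q_y\in\R^B$ in terms of the standard basis vectors by
\[
 p_x\coloneqq\begin{cases}e_x&\text{if }x\in A,\\-\sum_{x'>x}w_{x'}e_{x'}&\text{if }x\in B,\end{cases}
 \qquad
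 q_y\coloneqq\begin{cases}e_y&\text{if }y\in B,\\-\sum_{y'<y}w_{y'}e_{y'}&\text{if }y\in A.\end{cases}
\]
Recall that $\alpha_x=a_v(x)$ for $x\in B$ and $\beta_y=b_v(y)$ for $y\in A$. So \eqref{eq:a}--\eqref{eq:c} give
\[
 \one_{x<y}\,\beta_yD\alpha_x=p_x^\top Tq_y\qquad\text{for all }x,y\in A\cup B.
\]
Letters outside $J$ do not contribute, since all nonzero terms come from letters between $x$ and~$y$.

We modify this matrix twice. First, if $\rho$ is nondecreasing, add the fixed vector $\sum_{x'\in A}w_{x'}e_{x'}$ to every $p_x$ with $x\in B$. Otherwise add $\sum_{y'\in B}w_{y'}e_{y'}$ to every $q_y$ with $y\in A$. This is a change of rank at most one. After it, $p_x$ is supported where $\rho\le\rho(x)$, and $q_y$ is supported where $\rho\le\rho(y)$. Second, replace $T$ by~$S$. The resulting matrix $Q$ differs from the original by rank at most $2n^3+1$. It agrees with $S$ on $A\times B$, and all its other entries satisfy
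\[
 |Q(x,y)|\le2n^2\eta\,\rho(x)\rho(y).
\]

Let $H'(x,y)\coloneqq(\beta_x\alpha_y)Q(x,y)+(\beta_y\alpha_x)Q(y,x)$. The matrix $(\beta_x\alpha_y)$ has rank at most~$n$, and rank is submultiplicative under entrywise products. So on $A\cup B$, the matrix $H-H'$ has rank at most $2n(2n^3+1)$.

The number $\beta_x\alpha_y$ is an entry of $M_x^{-1}M_y$, and it is the $(v,v)$ entry if $x\in A$ and $y\in B$. All entries of $M_x^{-1}M_y-\Id$ have absolute value at most $e^\eta-1$. Therefore the matrix with entries $H'(x,y)/(\rho(x)\rho(y))$ differs entrywise by $O(n^2\eta)$ from
\[
 \begin{pmatrix}0&\widehat S\\ \widehat S^\top&0\end{pmatrix}.
\]
By Proposition~\ref{prop:rescale}(iii), the latter has a principal submatrix of order $2m$ with $m$ eigenvalues at most~$-\gamma$. If $\eta$ is small enough in terms of~$n$, then $H'$ has at least $m$ negative eigenvalues. Hence $H$ has at least $m-2n(2n^3+1)>n^2$ of them, contrary to Lemma~\ref{lem:dual}.
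\end{proof}

\begin{lemma}\label{lem:zero}
Let $K_2\coloneqq(4n^3+1)\,5^{2n^2+1}n$. If a segment $J$ contains $K_2$ disjoint connected subwords, then $T_v(x,y)\ne0$ for some vertex $v$ and some $x,y\in J$.
\end{lemma}

\begin{proof}
Suppose otherwise. By~\eqref{eq:c},
\begin{equation}\label{eq:null}
 b_v(t)Da_v(s)=0\qquad\text{for every $v$ and all $s<t$ in $J$.}
\end{equation}
Let $C_v$ be the set of idle letters in $J$ with arc~$vv$. By~\eqref{eq:null}, $H$ vanishes on $C_v\times C_v$. A symmetric matrix $\left(\begin{smallmatrix}0&Y\\Y^\top&*\end{smallmatrix}\right)$ with $Y$ invertible of order $k$ has $k$ negative eigenvalues. So the rows of $H$ indexed by $C_v$ have rank at most~$n^2$.

Let $\omega(x,y)\coloneqq\tr(DX_xX_y)-\tr(DX_yX_x)$. Since $\tr(DX_x^2)=0$, we have
\begin{align*}
 \one_{x<y}\,\omega(x,y)&=H(x,y)-\tr(DX_yX_x),\\
 \one_{x>y}\,\omega(x,y)&=\tr(DX_xX_y)-H(x,y).
\end{align*}
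On the rows indexed by $C_v$, both matrices therefore have rank at most~$2n^2$. If each of $k$ disjoint segments contains letters $x<y$ with $x\in C_v$ and $\omega(x,y)\neq0$, then the first matrix has a nonsingular triangular submatrix of order~$k$. Thus $k\le2n^2$, and the same holds for $x>y$. Splitting $J$ into $4n^3+1$ segments, we find one that contains $5^{2n^2+1}n$ disjoint connected subwords and in which $\omega(x,y)=0$ whenever $x$ is idle. In other words,
\begin{equation}\label{eq:commute}
 \bigl(b_v(t)\alpha_y\bigr)\bigl(\beta_yDa_v(t)\bigr)=\bigl(\beta_ya_v(t)\bigr)\bigl(b_v(t)D\alpha_y\bigr)
\end{equation}
for every vertex $v$ and all $t,y$ in that segment.

To a segment, associate the $2n$ spaces $\mathcal A_v\coloneqq\operatorname{span}\{a_v(t)\}$ and $\mathcal B_v\coloneqq\operatorname{span}\{b_v(t)\}$, where $t$ ranges over the segment. Split our segment into five, sharing the connected subwords equally. If one of the spaces of some part is smaller than that of the whole, pass to this part and repeat. This happens at most $2n^2$ times. We end with consecutive segments $J_1,\dots,J_5$ that all have the same spaces and that each contain $n$ disjoint connected subwords. In particular, the values of $J_2$ and $J_4$ have only positive entries.

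Fix $v$ and let $y\in J_3$. Then $b_v(t)\alpha_y>0$ for $t\in J_1$, and $\beta_ya_v(t)>0$ for $t\in J_5$. So~\eqref{eq:commute} gives
\begin{equation}\label{eq:iff}
 \mathcal B_vD\alpha_y=0\quad\Longleftrightarrow\quad\beta_yD\mathcal A_v=0 .
\end{equation}
For $s\in J_3$, let $Z(s)\coloneqq\{i:\mathcal B_vDa_i(s)=0\}$. By~\eqref{eq:iff} for idle letters, $Z(s)$ is also the set of all $j$ with $b_j(s)D\mathcal A_v=0$.

Let $y\in J_3$ be a non-idle letter with arc~$ij$, and let $s\in\{y-1,y\}$. Then $\alpha_y=a_i(s)$ and $\beta_y=b_j(s)$, so~\eqref{eq:iff} says that $i\in Z(s)$ if and only if $j\in Z(s)$. As $M_y$ and $M_{y-1}$ differ only in column~$j$, it follows that $Z(y)=Z(y-1)$. Thus $Z(s)$ is a fixed set, which no arc of $J_3$ enters or leaves. It contains~$v$, by~\eqref{eq:null} with $t\in J_5$, so it equals~$[n]$. Hence $\mathcal B_vD=0$. Since this holds for every~$v$, we get $M_t^{-1}D=0$ for $t\in J_3$, contradicting $D\neq0$.
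\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Let $\eta$ be as in Lemma~\ref{lem:nonzero}, and let $K\coloneqq nK_1K_2$. Suppose that the value is not an interior point. Split the word into $nK_1$ segments, each containing $K_2$ disjoint connected subwords. By Lemma~\ref{lem:zero}, each segment contains a nonzero entry of some~$T_v$. Some vertex $v$ occurs $K_1$ times, which contradicts Lemma~\ref{lem:nonzero}.
\end{proof}

\section{The space of reachable matrices}\label{sec:reachable}

We first bound the number of letters needed near the identity.

\begin{theorem}\label{thm:local}
For every $n$ there are an integer $N$ and a neighbourhood $\mathcal U$ of $\Id$ such that $\cR\cap\mathcal U\subseteq\cR_N$ for every digraph on~$[n]$.
\end{theorem}

\begin{proof}
We use induction on~$n$, the case $n=1$ being trivial. Let $n\ge2$, and take $K$ and $\eta$ from Proposition~\ref{prop:open}. By induction, after decreasing~$\eta$, there is $N'$ such that every word of weight at most $\eta$ on a digraph with fewer than $n$ vertices has its value in the set $\cR_{N'}$ of that digraph. Let $\mathcal U$ be given by Lemma~\ref{lem:small}, and set
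\[
 h\coloneqq n^2+2(n^2+1)N'+1,\qquad N\coloneqq Kh .
\]

Let $M\in\cR\cap\mathcal U$, let $\ell$ be minimum with $M\in\cR_\ell$, and suppose that $\ell>N$. By Lemma~\ref{lem:small}, the representations $M=W\Delta$ with $\ell$ letters form a compact set, and all their words have weight at most~$\eta$. Choose one in which the weight of the first letter is minimum. All its weights are positive, by the minimality of~$\ell$.

We claim that every subword with $h$ letters is connected. Otherwise, for some partition of $[n]$ into nonempty sets $V_1$ and~$V_2$, such a subword has no letter from $V_2$ to~$V_1$. By Lemma~\ref{lem:cut}, we may delete all but $n^2$ of its letters from $V_1$ to~$V_2$, after reweighting these letters. Its other letters are unchanged and form at most $n^2+1$ runs. In a run, the letters inside $V_1$ commute with those inside~$V_2$, so the value of the run lies in~$\cR_{2N'}$. Hence the value of the subword lies in~$\cR_{h-1}$, and $M\in\cR_{\ell-1}$. This contradiction proves the claim.

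Write $W=(\Id+wE_{ij})W'$, where $W'$ is the value of the last $\ell-1\ge Kh$ letters. By the claim and Proposition~\ref{prop:open}, $W'$ is an interior point of~$\cR_{\ell-1}$. So $(\Id+\varepsilon E_{ij})W'\in\cR_{\ell-1}$ for some $\varepsilon\in(0,w)$. Now
\[
 M=\bigl(\Id+(w-\varepsilon)E_{ij}\bigr)\cdot(\Id+\varepsilon E_{ij})W'\Delta
\]
gives a representation with $\ell$ letters whose first weight is less than~$w$. This contradicts our choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N$ and $\mathcal U$ from Theorem~\ref{thm:local}, and write $t(P)\coloneqq\log(1/\det P)$. If $P$ is a product of Poisson matrices with parameters~$p_k$, then $P_{ii}\ge\prod_k(1-p_k)=\det P$ for all~$i$. As $P$ is stochastic, there is $t_0>0$, depending only on~$n$, such that $t(P)\le t_0$ implies $P\in\mathcal U$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:stochastic}, such a product can be rewritten with at most $N$ factors.

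Since $\Pi_{ij}(1-e^{-t})=\exp(t(E_{ij}-E_{ii}))$, a Poisson matrix can be split at any intermediate value of its determinant. So an arbitrary finite product $P$ can be divided into $\lceil t(P)/t_0\rceil$ products of the kind just considered. It can therefore be rewritten with at most $N\lceil t(P)/t_0\rceil$ factors.

Finally, let $P$ be $G$-embeddable. Approximating the rates $q_{ij}$ in $L^1$ by step functions and applying the Lie product formula, we obtain finite products $P_k\to P$. For large~$k$, we can write $P_k$ with at most $N(t(P)/t_0+2)$ factors. Pass to a subsequence along which the sequence of arcs is fixed and the parameters converge. The limiting parameters are less than~$1$ because $\det P>0$. They give the required factorization of~$P$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that any flow of tea on a digraph can be replaced by pouring moves whose number is bounded in terms of the number of vertices and the determinant of the outcome. This settles the decidability of the inhomogeneous embedding problem. Our constant $C_n$ comes from Ramsey's theorem and is enormous, so the criterion is not a practical one. An explicit description for $n=4$, in the spirit of~\cite{JR}, is still missing.

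For the complete digraph on three vertices, Robert's bound~\cite{Robert} does not involve the determinant. We have not been able to remove this dependence in general.

\begin{question}
Is every $G$-embeddable $n\times n$ matrix a product of a number of Poisson matrices that is bounded in terms of $n$ alone?
\end{question}

A positive answer would show that the whole set of $G$-embeddable matrices is semialgebraic. In Section~\ref{sec:duality}, the assumption of small weight is used only in Lemma~\ref{lem:nonzero}. There it ensures that the interaction between the letters entering a vertex and those leaving it dominates the second derivative. It is this step that would have to be replaced for words whose values are close to singular.

\end{document}
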